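\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\title{Counting nice bases with field derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hook}{\lrcorner\,}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Conti and Rossi that a nilpotent Lie algebra has at most countably many inequivalent nice bases. After rescaling, the Leibniz rule forces the structure constants of a nice basis to be algebraic over a countable field that depends only on the Lie algebra.

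The argument applies to every finite-dimensional real Lie algebra. It also shows that the number of inequivalent nice bases is finite, and leads to an explicit bound in terms of the dimension.
\end{abstract}

Nice bases originate in the work of Lauret and Will on Einstein solvmanifolds \cite{LW1}. On a nilpotent Lie algebra, they are exactly the bases that diagonalize the Ricci operator of every metric for which they are orthogonal \cite{LW2}. In the presence of such a basis, the existence of a nilsoliton metric becomes a linear problem \cite{Nik}. It is therefore useful to know how many nice bases a given Lie algebra can carry.

A basis $e_1,\dotsc,e_n$, with dual basis $e^1,\dotsc,e^n$, is \emph{nice} if every bracket $[e_i,e_j]$ is proportional to a vector of the basis and every contraction $e_i\hook de^k$ is proportional to a vector of the dual basis. Two nice bases of a Lie algebra are \emph{equivalent} if some automorphism takes one to the other, up to order and scaling.

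Conti and Rossi proved that a real nilpotent Lie algebra has at most countably many inequivalent nice bases \cite[Corollary 3.7]{CR1}. Their proof attaches a diagram to each nice basis. From the ranks of the root matrix over $\R$ and $\mathbb{Z}_2$, it constructs a fundamental domain for the diagonal group. It then shows that the orbits of $\mathrm{GL}(n,\R)$ meet this domain with trivial intersection of tangent spaces, and so in discrete sets. According to Der\'e and Gantois \cite[Section 1]{DG}, Gorbatsevich later improved ``countable'' to ``finite'' for nilpotent Lie algebras; we know his work only through their account, and cannot compare his argument with ours. The paper \cite{CR1} also contains computer-generated lists in dimension $\leq9$, from which exact counts in dimension $\leq7$ are derived; these are neither used nor reproved here.

In this paper we prove the countability theorem without diagrams, fundamental domains, orbits or topology, and without assuming nilpotency (Theorem~\ref{thm:countable}). We rescale a nice basis so that as many structure constants as possible equal $\pm1$, and apply a derivation \emph{of the field} $\R$ to the equation $[e_i,e_j]=ce_k$. This shows that $c$ is algebraic over any field over which the Lie algebra is defined. The only outside ingredient is the textbook fact that derivations extend along field extensions in characteristic zero. The same computation, over a different field, gives finiteness (Theorem~\ref{thm:finite}).

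Two of the ideas have close antecedents. Our rescaling is a crude form of the normalization in \cite[Proposition 2.2]{CR1}, which in turn refines work of Payne \cite{Pay}. The observation that only the diagonal entries of a matrix survive in the Leibniz rule for a nice basis underlies \cite[Theorem 3.6]{CR1} and \cite[Corollary 3.15]{DL}. Our contribution is to apply it to a field derivation, a standard means of proving algebraicity, which turns it directly into a count.

The last section is not needed for the proofs above. It contains a bound depending only on the dimension (Proposition~\ref{prop:bound}), which shows that the function $f(n)$ of \cite[Question 1.7]{CR2} is finite. It also exhibits two inequivalent nice bases with the same diagram on one nilpotent Lie algebra (Example~\ref{ex:pencil}); compare \cite[Question 1.10]{CR2}.

\section{Nice bases and reduced bases}
\label{sec:reduced}
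All Lie algebras have finite dimension $n$, and all fields have characteristic zero. Given a basis $e_1,\dotsc,e_n$ and a triple of indices $I=(i,j,k)$, we write
\[c_I=c_{ijk}=e^k([e_i,e_j]),\qquad \alpha_I(x_1,\dotsc,x_n)=x_i+x_j-x_k,\]
and we set
\[S=\{I\mid c_I\neq0\},\qquad U=\{I\mid c_I=\pm1\}.\]
Since $e_i\hook de^k=-\sum_j c_{ijk}e^j$ and $c_{ijk}=-c_{jik}$, the basis is nice if and only if
\begin{equation}
\label{eqn:nice}
\text{no two triples of $S$ differ in exactly one position.}
\end{equation}
Rescaling a nice basis gives an equivalent nice basis. Two nice bases with the same structure constants are also equivalent, because the linear map taking one to the other is an automorphism.

\begin{definition}
A basis is \emph{reduced} if each linear form $\alpha_I$, $I\in S$, is a rational linear combination of the forms $\alpha_J$, $J\in U$.
\end{definition}

\begin{lemma}
\label{lemma:reduced}
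Every basis of a real Lie algebra can be rescaled to a reduced basis.
\end{lemma}
\begin{proof}
Choose a rescaling for which $U$ has the largest cardinality. If some $\alpha_I$, $I\in S$, is not a combination of the $\alpha_J$, $J\in U$, there is $x\in\R^n$ with
\[\alpha_I(x)=-\log\abs{c_I},\qquad \alpha_J(x)=0\quad (J\in U).\]
Replacing each $e_h$ by $\exp(x_h)e_h$ multiplies each $c_J$ by $\exp\alpha_J(x)$. This adds $I$ to $U$ and removes nothing, a contradiction.
\end{proof}

\section{Counting nice bases}
\label{sec:counting}
Let $K\subset L$ be fields. A \emph{$K$-derivation} of $L$ is a $K$-linear map $\partial\colon L\to L$ such that $\partial(ab)=(\partial a)b+a\,\partial b$; it vanishes on $K$. Recall that \emph{an element of $L$ killed by all $K$-derivations is algebraic over $K$}. Indeed, a transcendental element $t$ belongs to a transcendence basis $T$, and the derivation $\partial/\partial t$ of $K(T)$ extends to the separable algebraic extension $L$ (see \cite[Chapter VIII, \S5]{Lang}).

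\begin{proposition}
\label{prop:algebraic}
Let $\g$ be a Lie algebra over $K$. The structure constants of any reduced nice basis of $\g\otimes_KL$ are algebraic over $K$.
\end{proposition}
\begin{proof}
Use a basis of $\g$ to identify $\g\otimes_KL$ with $L^n$, and let a $K$-derivation $\partial$ of $L$ act on $L^n$ componentwise. The bracket has coefficients in $K$, so $\partial[u,v]=[\partial u,v]+[u,\partial v]$.

Let $e_1,\dotsc,e_n$ be the reduced nice basis, and write $\partial e_i=\sum_h a_{hi}e_h$. For $I=(i,j,k)\in S$ we have $c_Ie_k=[e_i,e_j]$. Applying $\partial$ and taking the component along $e_k$ gives
\[\partial c_I+a_{kk}c_I=\sum_h a_{hi}c_{hjk}+\sum_h a_{hj}c_{ihk}=(a_{ii}+a_{jj})c_I,\]
where the second equality follows from \eqref{eqn:nice}. Thus, with $a=(a_{11},\dotsc,a_{nn})$,
\begin{equation}
\label{eqn:key}
\partial c_I=\alpha_I(a)\,c_I,\qquad I\in S.
\end{equation}
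For $J\in U$ we have $\partial c_J=0$, so $\alpha_J(a)=0$. As the basis is reduced, $\alpha_I(a)=0$ for all $I\in S$. Hence every $K$-derivation kills every $c_I$.
\end{proof}

\begin{theorem}
\label{thm:countable}
A real Lie algebra has at most countably many inequivalent nice bases.
\end{theorem}
\begin{proof}
Let $K\subset\R$ be the field generated by the structure constants of one fixed basis. Then the Lie algebra has the form $\g\otimes_K\R$, and $K$ is countable. By Lemma~\ref{lemma:reduced} and Proposition~\ref{prop:algebraic}, every nice basis is equivalent to one whose $n^3$ structure constants are algebraic over $K$. There are countably many such arrays of constants, and each determines at most one equivalence class.
\end{proof}

This completes the proof of the theorem of Conti and Rossi. To obtain finiteness, we regard an infinite family of bases as a single basis over a larger field.

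\begin{theorem}
\label{thm:finite}
The reduced nice bases of a real Lie algebra $\g$ have only finitely many arrays of structure constants. In particular, $\g$ has finitely many inequivalent nice bases.
\end{theorem}
\begin{proof}
Otherwise, there is a set $X$ of reduced nice bases, all with the same $S$ and $U$, on which some structure constant $t=c_I$ takes infinitely many values. Let $R$ be the algebra of all functions $X\to\R$. If $p$ is a nonzero real polynomial, then $p(t)\neq0$ in $R$, so inverting all these $p(t)$ gives a nonzero ring. Its quotient by a maximal ideal is a field $L\supset\R$, with a homomorphism of $\R$-algebras $\phi\colon R\to L$ such that $\phi(t)$ is transcendental over $\R$.

Identify $\g$ with $\R^n$. The $c_J$ and the coordinates of the $e_i$ and $e^i$ are elements of $R$. Applying $\phi$ to the identities $e^i(e_j)=\delta_{ij}$ and $[e_i,e_j]=\sum_k c_{ijk}e_k$, we obtain a basis of $\g\otimes_\R L$ with structure constants $\phi(c_J)$. In $R$, the element $c_J$ is zero for $J\notin S$, is invertible for $J\in S$, and has square $1$ for $J\in U$. The same holds for $\phi(c_J)$, so this basis is nice and reduced. This contradicts Proposition~\ref{prop:algebraic} with $K=\R$.

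The second claim follows from Lemma~\ref{lemma:reduced}.
\end{proof}

\begin{remark}
The Jacobi identity has not been used. The points of the fundamental domain $\mathring W$ of \cite[Proposition 2.2]{CR1} are reduced, so Theorem~\ref{thm:finite} shows that each $\mathrm{GL}(n,\R)$-orbit meets $\mathring W$ in a finite set. This recovers the discreteness statement of \cite[Theorem 3.6]{CR1}.
\end{remark}

\section{A bound and an example}
\label{sec:bound}
For an explicit bound we use a theorem of Milnor \cite[Theorem 2]{Mil}: the sum of the Betti numbers of a subset of $\R^N$ defined by polynomial equations of degree $\leq d$ is at most $d(2d-1)^{N-1}$. In particular, this bounds the number of connected components.

\begin{proposition}
\label{prop:bound}
A real Lie algebra of dimension $n$ has at most $(2n+1)^{n(n-1)/2}\,3^{3n^2}$ inequivalent nice bases.
\end{proposition}
\begin{proof}
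For a nice basis and indices $i<j$, the set $S$ contains at most one triple $(i,j,k)$, which may or may not lie in $U$. So there are at most $(2n+1)^{n(n-1)/2}$ possible pairs $(S,U)$. Fix a pair that comes from a reduced nice basis.

Take as unknowns the coordinates of the $e_i$ and $e^i$, together with two numbers $c_I,b_I$ for each $I=(i,j,k)\in S$ with $i<j$. There are $N\leq3n^2$ unknowns. Let $Z\subset\R^N$ be defined by
\[e^i(e_j)=\delta_{ij},\qquad [e_i,e_j]=\sum_{k:\,(i,j,k)\in S}c_{ijk}e_k\quad(i<j),\qquad b_Ic_I=1,\qquad c_J^2=1\quad(J\in U).\]
These equations have degree at most two, so $Z$ has fewer than $3^{3n^2}$ connected components. Every point of $Z$ is a reduced nice basis, and every nice basis with the given $(S,U)$ occurs. By Theorem~\ref{thm:finite}, the continuous functions $c_I$ take finitely many values on $Z$, so they are constant on each component. Each component therefore accounts for a single equivalence class, and Lemma~\ref{lemma:reduced} concludes the proof.
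\end{proof}

The set $S$ carries the same information as the diagram of \cite{CR1}. On a nilpotent Lie algebra of dimension $\leq7$, it determines a nice basis up to equivalence \cite[Proposition 3.5]{CR1}. The following example shows that this fails in general, so the theorems above cannot be proved by counting diagrams alone. It also shows that the algebraic extension in Proposition~\ref{prop:algebraic} is necessary.

\begin{example}
\label{ex:pencil}
For $\rho>1$, let $\g_\rho$ be the nilpotent Lie algebra with nice basis defined by $de^1=\dots=de^8=0$ and
\[de^9=e^{12}+e^{34}+e^{56}+e^{78},\qquad de^{10}=e^{14}+e^{32}+\rho(e^{58}+e^{76}),\]
where $e^{ij}=e^i\wedge e^j$. The set $S$ does not depend on $\rho$. The ratio
\[q=\frac{c_{5,8,10}\,c_{7,6,10}}{c_{5,6,9}\,c_{7,8,9}}\cdot\frac{c_{1,2,9}\,c_{3,4,9}}{c_{1,4,10}\,c_{3,2,10}}=\rho^2\]
is unchanged by rescaling. A permutation of the indices that preserves $S$ preserves $\{9,10\}$, and preserves or exchanges $\{1,\dotsc,4\}$ and $\{5,\dotsc,8\}$; so it preserves or inverts $\abs{q}$. Hence distinct values of $\rho>1$ give inequivalent nice bases.

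We now change basis by letting a M\"obius transformation act on the pencil spanned by $de^9$ and $de^{10}$. Set
\[\theta_{\pm1}=\tfrac12(e^1\pm e^3)\wedge(e^2\pm e^4),\qquad \theta_{\pm\rho}=\tfrac12(e^5\pm e^7)\wedge(e^6\pm e^8),\]
so that $de^9=\sum\theta_z$ and $de^{10}=\sum z\theta_z$, with $z$ ranging over $\{\pm1,\pm\rho\}$. Let
\[r=\sqrt\rho,\qquad s=\frac{r+1}{r-1},\qquad w(z)=s\,\frac{z-r}{z+r}.\]
Then $w$ maps $1,\rho,-1,-\rho$ to $-1,1,-s^2,s^2$. Putting $\theta'_{w(z)}=(z+r)\theta_z$, $f^9=e^{10}+re^9$ and $f^{10}=s(e^{10}-re^9)$, we find
\[df^9=\sum\theta'_w,\qquad df^{10}=\sum w\,\theta'_w,\qquad w\in\{\pm1,\pm s^2\}.\]
The four forms $\theta'_w$ are decomposable, and their eight factors are closed and linearly independent. They can therefore be written in terms of closed forms $f^1,\dotsc,f^8$ exactly as the $\theta_z$ are written in terms of $e^1,\dotsc,e^8$. Thus $\g_\rho\cong\g_{s^2}$.

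For $\rho=2$ we have $s^2=17+12\sqrt2$. So $\g_2$ has two inequivalent nice bases with the same diagram. Although $\g_2$ is defined over $\Q$, the second basis has $q=577+408\sqrt2$, and no rescaling makes all its structure constants rational.
\end{example}

\begin{thebibliography}{10}

\bibitem{CR1}
D.~Conti and F.~A. Rossi.
\newblock Construction of nice nilpotent Lie groups.
\newblock {\em J. Algebra}, 525:311--340, 2019. arXiv:1803.09248.

\bibitem{CR2}
D.~Conti and F.~A. Rossi.
\newblock Ricci-flat and Einstein pseudoriemannian nilmanifolds.
\newblock {\em Complex Manifolds}, 6:170--193, 2019. arXiv:1812.01310.

\bibitem{DG}
J.~Der\'e and J.~Gantois.
\newblock Nice bases for Lie algebras.
\newblock arXiv:2603.16540, 2026.

\bibitem{DL}
J.~Der\'e and J.~Lauret.
\newblock On Ricci negative solvmanifolds and their nilradicals.
\newblock {\em Math. Nachr.}, 292(7):1462--1481, 2019.

\bibitem{Lang}
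S.~Lang.
\newblock {\em Algebra}, revised third edition.
\newblock Graduate Texts in Mathematics 211. Springer, New York, 2002.

\bibitem{LW1}
J.~Lauret and C.~Will.
\newblock Einstein solvmanifolds: existence and non-existence questions.
\newblock {\em Math. Ann.}, 350(1):199--225, 2011.

\bibitem{LW2}
J.~Lauret and C.~Will.
\newblock On the diagonalization of the Ricci flow on Lie groups.
\newblock {\em Proc. Amer. Math. Soc.}, 141(10):3651--3663, 2013.

\bibitem{Mil}
J.~Milnor.
\newblock On the Betti numbers of real varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{Nik}
Y.~Nikolayevsky.
\newblock Einstein solvmanifolds and the pre-Einstein derivation.
\newblock {\em Trans. Amer. Math. Soc.}, 363(8):3935--3958, 2011.

\bibitem{Pay}
T.~L. Payne.
\newblock Applications of index sets and Nikolayevsky derivations to positive rank nilpotent Lie algebras.
\newblock {\em J. Lie Theory}, 24(1):1--27, 2014.

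\end{thebibliography}

\end{document}
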